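\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\kalg}{k^{\mathrm{alg}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Diophantine henselian valuation rings: an elementary proof]{An elementary proof of the characterization of diophantine henselian valuation rings\\ and valuation ideals}
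\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anscombe and Fehm showed that the residue field decides whether the valuation ring, or the valuation ideal, of an equicharacteristic henselian nontrivially valued field is diophantine. Their proof depends on the model theory of tame fields. We give a short proof of their theorem, including parameters and uniformity, from classical ramification theory and ultraproducts. The main step approximates a valuation of rank one by valuations of rank two without changing a decomposition group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A subset of a field $K$ is {\em diophantine} if an existential formula in the language $\Lring$ of rings defines it without parameters. The subsets considered here are the valuation ring $\cO_v$ and the valuation ideal $\fm_v$ of a henselian valuation $v$. The oldest example is Julia Robinson's definition of $\mathbb{Z}_p$ in $\mathbb{Q}_p$ \cite{Robinson}. Later came definitions for finite extensions of $\mathbb{Q}_p$ \cite{CDLM}, for $\mathbb{F}_q((t))$ \cite{AK}, and for henselian fields with finite or suitable pseudo-algebraically closed residue field \cite{Fehm}. In equal characteristic, Anscombe and Fehm found the complete answer:

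\begin{Theorem}[{\cite[Theorem 1.1]{AF17}}]\label{thm:intro}
For a field $F$, the following are equivalent:
\begin{enumerate}
\item $\cO_v$ [respectively, $\fm_v$] is diophantine in at least one equicharacteristic henselian nontrivially valued field $(K,v)$ with residue field $Kv=F$.
\item A single existential $\Lring$-formula defines $\cO_v$ [respectively, $\fm_v$] in all henselian valued fields $(K,v)$ with $Kv\equiv F$.
\item No elementary extension $F^*$ of $F$ carries a nontrivial valuation whose residue field embeds into $F^*$ [respectively, has a subfield carrying a nontrivial henselian valuation with residue field isomorphic to $F^*$].
\end{enumerate}
\end{Theorem}

Their Main Theorem \cite[Theorem 5.1]{AF17} also allows parameters and classes of fields. We reprove it in that generality as Theorem \ref{thm:main}.

The difficult implication is the one that starts from (1), and its proof in \cite{AF17} has two layers. The first is the transfer principle of \cite{AF16}. It is derived from Kuhlmann's model theory of tame fields \cite{Ku16}, which in turn rests on his generalized stability theorem \cite{Ku10} and henselian rationality theorem \cite{Ku19}. The second layer \cite[Section 4]{AF17} turns a given definition into a uniform one, using Krasner's lemma and the structure of definable sets in algebraically closed valued fields. Later work such as \cite{AF26, Anscombe} continues to rely on the transfer principle. In positive characteristic, the proofs known to us of its valuation theoretic core use either tame fields \cite{Ku04} or inseparable local uniformization \cite{Te13}, cf.~\cite[Section 2]{ADF}.

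We need neither layer. The second disappears once we go from (1) directly to (3), which requires transferring only two existential sentences. The first is replaced by an induction on the transcendence degree. A valuation of rank at least two splits into two valuations to which the induction hypothesis applies, so it is enough to approximate a valuation of rank one by one of rank two with the same residue field. We do this with explicit Gauss valuations. To keep the residue field we must show that a certain decomposition group does not shrink. That group is a $p$-group, so one Artin--Schreier equation decides the matter. No defect is computed, and no function field is uniformized.

The statements proved along the way are known: Proposition \ref{prp:rank.two} is a special case of \cite[Theorem 3]{Ku04}, and Theorem \ref{thm:embedding} and Corollary \ref{cor:transfer} are forms of the transfer principle of \cite{AF16}. What we believe to be new is the proof of Proposition \ref{prp:rank.two} and its use in place of tame fields. Removing exponents divisible by $p$ from an Artin--Schreier equation is an old device, central to \cite{Epp, Ku10, Ku19, Te10}. So is testing a subgroup of a $p$-group against the quotients of order $p$, as in \cite{Katz}. The equivalence of (2) and (3) follows the strategy of \cite[Section 3]{AF17}, which is based on Prestel's criterion \cite{Prestel}.

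Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:definitions} produces the definitions, Section \ref{sec:transfer} proves the transfer principle, and Section \ref{sec:main} deduces the Main Theorem and Theorem \ref{thm:intro}.

\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Valued fields}

We write $vK$ and $Kv$ for the value group and the residue field of $(K,v)$. The following facts are classical, see \cite[Chapters 3 and 5]{EP}. In (V1)--(V3), $N/B$ is a normal algebraic extension, $v$ is a valuation on $N$, and $D=\{\sigma\in\Aut(N/B):v\circ\sigma=v\}$ is its decomposition group.
\begin{enumerate}
\item[(V1)] The extensions of $v|_B$ to $N$ are conjugate under $\Aut(N/B)$, are pairwise incomparable, and have the same rank as $v|_B$. The group $D$ maps onto $\Aut(Nv/Bv)$.
\item[(V2)] If $N/B$ is finite Galois, then the fixed field $N^D$ lies in the henselization of $B$. Thus $vN^D=vB$, and $B$ is dense in $N^D$ if $v$ has rank one.
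\item[(V3)] If $N/B$ is finite Galois, $Bv$ is algebraically closed of characteristic exponent $p$, and $vB$ is divisible by all primes other than $p$, then $D$ is a $p$-group (trivial if $p=1$).
\item[(V4)] For pairwise incomparable valuations $v_1,\dots,v_r$ on a field $K$, the residue map $\bigcap_i\cO_{v_i}\to\prod_iKv_i$ is surjective.
\end{enumerate}

\begin{Lemma}\label{lem:extend}
For every valued field $(E,u)$ and every field extension $F/Eu$, there is a henselian nontrivially valued extension of $(E,u)$ with residue field $F$.
\end{Lemma}

\begin{proof}
Realize a transcendence basis of $F/Eu$ by the Gauss extension. Realize the remaining elements one at a time by adjoining roots of monic lifts of their minimal polynomials. Then adjoin a variable $t$, compose with the $t$-adic valuation, and henselize.
\end{proof}

\begin{Lemma}\label{lem:lift}
Let $(K,v)$ be henselian, let $k_0\subseteq\cO_v$ be a perfect subfield, and let $k$ be an intermediate field of $Kv/k_0$. If $k/k_0$ is finitely generated, or if $K$ is perfect and $k=Kv$, then $k$ lifts to a subfield of $\cO_v$ containing $k_0$.
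\end{Lemma}

\begin{proof}
Choose a transcendence basis $T$ of $k/k_0$, separating in the first case. Lifting $T$ lifts $k_0(T)$, and in the second case also its perfect hull. Since $k$ is separably algebraic over the lifted field, Hensel's lemma extends the lifting to $k$.
\end{proof}

\subsection{Fields with parameters}

Fix a ring $C$. As in \cite{AF17}, a {\em $C$-field} is a field with a homomorphism from $C$. Embeddings of $C$-fields respect these homomorphisms, and valuations on $C$-fields are required to be nonnegative on the image of $C$. Residue fields are then $C$-fields again. We regard $C$-fields as $\Lring(C)$-structures, and valued $C$-fields as structures for $\Lval(C)=\Lring(C)\cup\{\cO\}$. The choice $C=\mathbb{Z}$ means that there are no parameters.

\subsection{Ultrapowers and definable sets}

We use two facts from model theory, see \cite[Chapters 4 and 6]{CK}. Given structures $E$ and $L$ with a common substructure $k$, every existential sentence over $k$ true in $E$ is true in $L$ if and only if $E$ embeds over $k$ into an ultrapower of $L$. By the Keisler--Shelah theorem, elementarily equivalent structures have isomorphic ultrapowers with respect to one and the same ultrafilter.

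For $Q\in\{\exists,\forall\}$, the valuation ring or ideal is {\em uniformly $Q$-$C$-definable} in a class $\cK$ of valued $C$-fields if a single $Q$-$\Lring(C)$-formula defines it in every member of $\cK$. A nonzero $x$ lies in $\fm_v$ if and only if $x^{-1}\notin\cO_v$. Hence the valuation ring is uniformly $\forall$-$C$-definable if and only if the valuation ideal is uniformly $\exists$-$C$-definable.

\begin{Lemma}[Prestel \cite{Prestel}]\label{lem:Prestel}
Let $\cK$ be an elementary class of valued $C$-fields and let $X$ stand for $\cO$ or for $\fm$. Suppose that $X_{v_1}\subseteq X_{v_2}$ whenever $(K_1,v_1),(K_2,v_2)\in\cK$ and $K_1$ is a $C$-subfield of $K_2$. Then $X$ is uniformly $\exists$-$C$-definable in $\cK$.
\end{Lemma}

\begin{proof}
Let $(K,v)\in\cK$ and $a\in X_v$. The theory of $\cK$, together with the $\Lring(C)$-diagram of $K$, implies $a\in X$. By compactness, $a$ satisfies an $\exists$-$\Lring(C)$-formula that implies $x\in X$ throughout $\cK$. By compactness again, finitely many such formulas cover $X$ throughout $\cK$. Take their disjunction.
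\end{proof}

\section{Constructing uniform definitions}
\label{sec:definitions}

\noindent
Let $\cF$ be an elementary class of $C$-fields. We denote by $\cH(\cF)$ the elementary class of henselian valued $C$-fields with residue field in $\cF$. A subscript $e$ restricts it to equicharacteristic valuations and a prime to nontrivial ones, which gives $\cH_e(\cF)$, $\cH'(\cF)$ and $\cH'_e(\cF)$. Text in square brackets gives the equicharacteristic variant of a statement.

\begin{Definition}[{\cite[Definition 3.5]{AF17}}]
\begin{enumerate}
\item $\cF$ has {\em [equicharacteristic] embedded residue} if some $F_1\in\cF$ carries a nontrivial [equicharacteristic] valuation $w$ such that $F_1w$ embeds into some $F_2\in\cF$.
\item $\cF$ is {\em [equicharacteristic] large} if a $C$-subfield $E$ of some $F_2\in\cF$ carries a nontrivial [equicharacteristic] henselian valuation $w$ with $Ew\in\cF$.
\end{enumerate}
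\end{Definition}

\begin{Lemma}\label{lem:acl}
If some $F\in\cF$ has an algebraically closed $C$-subfield $A$, then $\cF$ has equicharacteristic embedded residue and is equicharacteristic large.
\end{Lemma}

\begin{proof}
Take an ultrapower $F^*$ that is transcendental over $A$. By Chevalley's theorem, $F^*$ has a valuation that is trivial on $A$ and has residue field $A\subseteq F$. This valuation is nontrivial, which proves the first claim. By the Nullstellensatz, $F((t))$ embeds over $A$ into an ultrapower of $A$, and hence into an ultrapower of $F$. This proves the second.
\end{proof}

\begin{Proposition}\label{prp:definable}
\begin{enumerate}
\item If $\cF$ does not have [equicharacteristic] embedded residue, then the valuation ring is uniformly $\exists$-$C$-definable in $\cH(\cF)$ [in $\cH_e(\cF)$].
\item If $\cF$ is not [equicharacteristic] large, then the valuation ideal is uniformly $\exists$-$C$-definable in $\cH(\cF)$ [in $\cH_e(\cF)$].
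\end{enumerate}
\end{Proposition}

\begin{proof}
Let $(K_1,v_1)$ and $(K_2,v_2)$ belong to the class in question, with $K_1\subseteq K_2$. Put $u=v_2|_{K_1}$, so that $K_1u\subseteq K_2v_2$. [All these fields have the same characteristic.]

Suppose that $u$ and $v_1$ are incomparable. We use F.~K.~Schmidt's classical argument. Let $f\in K_1u[T]$ be monic of degree $d\geq1$. By (V4), some monic polynomial over $\cO_u\cap\cO_{v_1}$ reduces to $f$ modulo $\fm_u$ and to $T^{d-1}(T-1)$ modulo $\fm_{v_1}$. It has a root in $K_1$ by Hensel's lemma. This root lies in $\cO_u$, so $f$ has a root in $K_1u$. Thus $K_1u$ is algebraically closed, and Lemma \ref{lem:acl} contradicts the hypothesis of either part. So $u$ and $v_1$ are comparable.

If $\cO_u\subsetneq\cO_{v_1}$, then $u$ induces a nontrivial valuation on $K_1v_1$ with residue field $K_1u\subseteq K_2v_2$. This is excluded in (1), so there $\cO_{v_1}\subseteq\cO_u\subseteq\cO_{v_2}$. If $\cO_{v_1}\subsetneq\cO_u$, then $v_1$ induces a nontrivial henselian valuation on $K_1u\subseteq K_2v_2$ with residue field $K_1v_1$. This is excluded in (2), so there $\fm_{v_1}\subseteq\fm_u\subseteq\fm_{v_2}$. In both cases Lemma \ref{lem:Prestel} applies.
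\end{proof}

\section{Transferring existential sentences for equicharacteristic fields}
\label{sec:transfer}

\noindent
In this section $k$ denotes a perfect field and $p$ its characteristic exponent. For $p>1$ we write $\wp(z)=z^p-z$. A valuation $v$ on an extension $E$ of $k$ is {\em $k$-rational} if it is trivial on $k$ and $Ev=k$. Two valuations {\em agree in sign} at $z$ if the values they give to $z$ are both positive, both zero, or both negative.

\subsection{Approximation by valuations of rank two}

\begin{Proposition}\label{prp:rank.two}
Let $E/k$ be finitely generated of transcendence degree at least two, let $v$ be a $k$-rational valuation of rank one on $E$, and let $Z\subseteq E$ be finite. Then there is a $k$-rational valuation of rank two on $E$ that agrees in sign with $v$ on $Z$.
\end{Proposition}

We first fix some notation. Extend $v$ to a real-valued valuation on an algebraic closure $\Omega$ of $E$, and let $\Delta\subseteq\Aut(\Omega/E)$ be its decomposition group. Choose a field $k\subseteq K_0\subseteq E$ over which $E$ has transcendence degree one, and let $K$ be its algebraic closure in $\Omega$. Then $Kv=\Omega v=\kalg$. As $K\neq\kalg$, the divisible group $vK$ is nonzero, hence dense in $\mathbb{R}$. The group $\Delta$ stabilizes $K$, and by (V1) it maps onto $\Gal(\kalg/k)$ by restriction.

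\begin{Lemma}\label{lem:Gauss}
There are an element $x\in E\setminus K$, a ring $R$ with $K[x]\subseteq R\subseteq\Omega$, and valuations $\eta_1,\eta_2,\dots$ on its quotient field $B$, each of rank two, extending $v|_K$ and with residue field $\kalg$, such that:
\begin{enumerate}
\item $R$ is $v$-dense in $B$, and $vB$ is divisible by all primes other than $p$.
\item For each $f\in B$ and all large $i$, the valuations $\eta_i$ and $v$ agree in sign at $f$.
\item Every $\tau\in\Delta$ satisfies $\tau B=B$ and $\eta_i\circ\tau=\eta_i$ for all $i$.
\item Let $p>1$, and let $g\in R$ satisfy $v(g-\wp(r))<0$ for all $r\in R$. Then for all large $i$ there is $r_i\in R$ such that $\eta_i(g-\wp(r_i))$ is negative and not divisible by $p$ in $\eta_iB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are two cases.

{\bf Case A: $vE\subseteq vK$.} Take any $x\in E\setminus K$. Since $\Omega/K$ is immediate, the set $\{v(x-a):a\in K\}\subseteq\mathbb{R}$ has no maximum. Choose $a_i\in K$ such that the values $\gamma_i=v(x-a_i)$ increase and are cofinal in this set. Put $y_i=x-a_i$, $\Lambda=\mathbb{Z}_{\geq0}$ and $R=K[x]$.

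{\bf Case B: $v(x)\notin vK$ for some $x\in E^\times$.} Choose $\gamma_i\in vK$ converging to $v(x)$, and put $y_i=x$. Let $\Lambda$ be the group of rationals with denominator prime to $p$. Fix compatible powers $x^j\in\Omega$ for $j\in\Lambda$, and put $R=K[x^j:j\in\Lambda]$.

In both cases the $y_i^j$ with $j\in\Lambda$ form a $K$-basis of $R$, for each $i$. Let $\Lambda'$ be the group generated by $\Lambda$, order $vK\times\Lambda'$ lexicographically, and define
$$
 \eta_i\Big(\sum_j c_jy_i^j\Big)=\min_{c_j\neq0}\;\big(v(c_j)+j\gamma_i,\,-j\big).
$$
The terms of such a sum have distinct values. So $\eta_i$ extends to a valuation on $B$ with value group $vK\times\Lambda'$ and residue field $Kv=\kalg$.

(1) and (2): Let $0\neq g\in R$. We claim that there is a term of $g$ that strictly dominates the others for both $v$ and $\eta_i$, once $i$ is large. In Case A, factor $g$ into linear factors $x-b=(a_i-b)+y_i$. For large $i$ we have $v(a_i-b)=v(x-b)<\gamma_i$ for each of them. So the constant term $g(a_i)$ dominates, and $\eta_i(g)=(v(g),0)$. In Case B, the terms of $g$ have distinct $v$-values, and the finitely many strict inequalities between them persist when $v(x)$ is replaced by $\gamma_i$ with $i$ large. This proves the claim.

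The dominant term $\mu$ is a unit of $R$, and $g=\mu(1-h)$ with $h\in R$ and $v(h)>0$. Thus $g^{-1}=\mu^{-1}\sum_{n\geq0}h^n$ lies in the closure of $R$. Moreover, $vB$ is $vK$ in Case A and $vK\oplus\Lambda v(x)$ in Case B. This gives (1).

Now let $f\in B^\times$. In Case A, $\eta_i(f)=(v(f),0)$ for large $i$. In Case B, there are $\delta\in vK$ and $j\in\Lambda$ with $v(f)=\delta+jv(x)$ and $\eta_i(f)=(\delta+j\gamma_i,-j)$ for large $i$, and $v(f)=0$ only if $\delta=j=0$. This gives (2).

(3): In Case A, $\tau y_i=y_i+(a_i-\tau a_i)$ and $v(a_i-\tau a_i)=v(\tau y_i-y_i)\geq\gamma_i$. Hence $\eta_i(\tau y_i)=(\gamma_i,-1)=\eta_i(y_i)$. In Case B, $\tau$ multiplies each $x^j$ by a root of unity. In both cases $\tau R=R$, and $\tau$ preserves the $\eta_i$-value of each term $cy_i^j$. As these values are distinct for distinct $j$, it preserves $\eta_i$.

(4): We have $K=\wp(K)$ and $cy_i^{pj}\equiv c^{1/p}y_i^j$ modulo $\wp(R)$. So there is $r_i\in R$ such that $g_i=g-\wp(r_i)$ has no term with exponent in $p\Lambda$. In Case B we take $r_i$ independent of $i$. By assumption $v(g_i)<0$, so $g_i\neq0$, and the second coordinate of $\eta_i(g_i)$ is not in $p\Lambda'$. In Case A, some term of $g_i$ has $v(c_j)+j\gamma_i=v(c_jy_i^j)<0$, so $\eta_i(g_i)<0$. In Case B, $g_i$ does not depend on $i$, so $\eta_i(g_i)<0$ for large $i$ by (2).
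\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:rank.two}]
Take $x$, $R$, $B$ and $\eta_i$ from Lemma \ref{lem:Gauss}. Then $\Omega$ is algebraic over $K_0(x)\subseteq B$. Below, ``almost all $i$'' refers to a fixed nonprincipal ultrafilter on $\mathbb{N}$.

{\bf Step 1.} {\em There are extensions $v_i$ of $\eta_i$ to $\Omega$ such that, for each $z\in\Omega$, $v_i$ and $v$ agree in sign at $z$ for almost all $i$.}

Start with arbitrary extensions $v_i$. The elements $z$ with $v_i(z)\geq0$ for almost all $i$ form a valuation ring of $\Omega$. By Lemma \ref{lem:Gauss}(2) it lies over $\cO_v\cap B$, so by (V1) it equals $\rho(\cO_v)$ for some $\rho\in\Aut(\Omega/B)$. Replace each $v_i$ by $v_i\circ\rho$.

The valuations $v_i|_E$ have rank two and are trivial on $k$, and almost all of them agree in sign with $v$ on $Z$. It remains to show that $Ev_i=k$ for almost all $i$. Let $N_0$ be a finite Galois extension of $K_0(x)$ whose perfect hull contains $E$, and put $N=N_0B$. Then $N/B$ is finite Galois and $\Delta$ stabilizes $N$. Let $D$ and $D_i$ be the decomposition groups of $v$ and $v_i$ in $G=\Gal(N/B)$.

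{\bf Step 2.} {\em For almost all $i$: if $\tau\in\Delta$ and $\sigma\in G$ satisfy $v_i\circ\tau=v_i\circ\sigma$ on $N$, then $\sigma\in D$. In particular $D_i\subseteq D$.}

By (V1) and (V4) there is $z\in N$ with $v(z)>0$ and $v(\sigma z)=0$ for all $\sigma\in G\setminus D$. For almost all $i$, the valuations $v_i$ and $v$ agree in sign at the finitely many conjugates of $z$ over $K_0(x)$. For such $i$, from $v(\tau z)=v(z)>0$ we get $v_i(\sigma z)=v_i(\tau z)>0$. Hence $v(\sigma z)>0$, that is, $\sigma\in D$.

{\bf Step 3.} {\em $D_i=D$ for almost all $i$.}

Otherwise, since $D$ is finite, one maximal subgroup $H$ of $D$ contains almost all $D_i$. By (V3) and Lemma \ref{lem:Gauss}(1), $D$ is a $p$-group. So $p>1$, and $H$ is normal of index $p$ in $D$. By Artin--Schreier theory there are $\theta\in N^H$ and $\sigma\in D$ with $\wp(\theta)\in N^D$ and $\sigma\theta=\theta+1$. By (V2) and Lemma \ref{lem:Gauss}(1), $R$ is dense in $N^D$. So we can write
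$$
 \wp(\theta)=g+h,\qquad g\in R,\quad v(h)>0.
$$
Let $r\in R$. The automorphism $\sigma$ acts trivially on the residue field $\kalg$, but it adds $1$ to $\theta-r$. Therefore $v(\theta-r)<0$, and so $g-\wp(r)=\wp(\theta-r)-h$ has negative $v$-value. Thus Lemma \ref{lem:Gauss}(4) applies to $g$. Choose $i$ for which it provides $r_i$ and for which also $v_i(h)>0$ and $D_i\subseteq H$. Then
$$
 v_i\big(\wp(\theta-r_i)\big)=\eta_i\big(g-\wp(r_i)\big)<0,
 \quad\text{hence}\quad
 p\,v_i(\theta-r_i)=\eta_i\big(g-\wp(r_i)\big).
$$
But $\theta-r_i\in N^H\subseteq N^{D_i}$, so $v_i(\theta-r_i)\in\eta_iB$ by (V2). This contradicts the choice of $r_i$.

{\bf Step 4.} {\em $Ev_i=k$ for every $i$ as in Steps 2 and 3.}

Let $\tau\in\Delta$. By Lemma \ref{lem:Gauss}(3), $v_i\circ\tau$ extends $\eta_i$, so on $N$ it equals $v_i\circ\sigma$ for some $\sigma\in G$. Steps 2 and 3 give $\sigma\in D=D_i$. Hence $\tau$ preserves $v_i$ on $N$, and so also on the perfect hull of $N$, which contains $E$ and $\kalg$. Now let $e\in E$ with $v_i(e)\geq0$. Since $\Omega v_i=\kalg$, there is $c\in\kalg$ with $v_i(e-c)>0$. Applying $\tau$ gives $v_i(e-\tau c)>0$, so $\tau c=c$. As $\Delta$ maps onto $\Gal(\kalg/k)$, we conclude that $c\in k$.
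\end{proof}

\begin{Remark}
On the Berkovich line over the completion of $K$, the valuation $v$ gives a point of type 1 or 4 in Case A and of type 3 in Case B, and $\eta_i$ is the outward direction at a nearby point of type 2. In this language, Step 3 is an instance of the constancy of local degrees along short segments, cf.~\cite{HT}.
\end{Remark}

\subsection{An embedding theorem}

\begin{Theorem}\label{thm:embedding}
Let $v$ be a $k$-rational valuation on an extension $E$ of the perfect field $k$. Let $(L,w)$ be a henselian nontrivially valued field with $k\subseteq\cO_w$. Then $(E,v)$ embeds over $k$ into an ultrapower of $(L,w)$.
\end{Theorem}

\begin{proof}
We must show that existential sentences over $k$ pass from $(E,v)$ to $(L,w)$. Each such sentence is witnessed in a finitely generated subextension of $E/k$. We may therefore use induction on the transcendence degree $n$ of $E/k$, for all $k$ and $L$ at once, and assume at each stage that $E/k$ is finitely generated.

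If $n=0$, then $E=k$. If $n=1$, then $v$ is discrete, say with uniformizer $t$. The extension $E/k(t)$ is separable, because $k$ is perfect and $t$ is not a $p$-th power if $p>1$. Since $E\subseteq k((t))$, it follows that $E$ lies in the henselization of $k(t)$. That field embeds into $(L,w)$ by sending $t$ to any nonzero element of $\fm_w$.

Let $n\geq2$, and suppose first that $v$ has a nontrivial proper coarsening $u$. Replace $(E,v)$ by the perfect hull of its henselization, which changes neither $n$ nor $Ev$. By Lemma \ref{lem:lift}, the perfect field $Eu$ lifts to a subfield $k_1$ of $\cO_u$ containing $k$. Then $v|_{k_1}$ is a nontrivial $k$-rational valuation, and $u$ is a nontrivial $k_1$-rational valuation. So $k_1/k$ and $E/k_1$ are both transcendental, and hence both have transcendence degree less than $n$.

By induction, after replacing $L$ by an ultrapower, we may assume that $(k_1,v)\subseteq(L,w)$. We may also assume that $wk_1$ is bounded in $wL$. The coarsening $w'$ of $w$ with valuation ring $k_1\cO_w$ is then nontrivial and henselian, and it is trivial on $k_1$. By induction again, after passing to an ultrapower of $(L,w,w')$, there is a $k_1$-embedding $\iota:(E,u)\to(L,w')$. The valuation $w\circ\iota$ is a refinement of $u$ that coincides with $v$ on the residue field $k_1$ of $u$. Hence it has the same valuation ring as $v$, and $\iota$ embeds $(E,v)$ into $(L,w)$.

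Finally, let $n\geq 2$ and let $v$ have rank one. If an existential sentence over $k$ holds in $(E,v)$, then it holds for every valuation on $E$ that agrees in sign with $v$ on a suitable finite set. By Proposition \ref{prp:rank.two} it holds for a $k$-rational valuation of rank two on $E$, and so it holds in $(L,w)$ by the case just treated.
\end{proof}

\subsection{Transfer with parameters}

\begin{Corollary}\label{cor:transfer}
Let $(E,v)$ and $(L,w)$ be equicharacteristic valued $C$-fields, with $w$ henselian and nontrivial, such that $Ev$ embeds into a $C$-field elementarily equivalent to $Lw$. Suppose that
\begin{enumerate}
\item[(a)] $C$ is integral over its prime ring, or
\item[(b)] $C$ is a perfect field and $Lw$ is perfect.
\end{enumerate}
Then every $\exists$-$\Lval(C)$-sentence true in $(E,v)$ is true in $(L,w)$.
\end{Corollary}

\begin{proof}
Passing to an ultrapower of $L$, we may assume that $Ev\subseteq Lw$. In both cases, the subfields of $E$ and $L$ generated by the images of $C$ are perfect and trivially valued. The residue maps identify them with one field $k_0$.

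We may assume that $Lw$ is perfect. This needs an argument only in case (a) and positive characteristic, where we use the Frobenius map as in \cite{AF16,AF17}. The parameters of a given sentence then lie in a finite field $\mathbb{F}_q$. If the sentence holds in the perfect hull of $L$, then it holds in some $L^{1/q^m}$, which is isomorphic to $L$ as a valued field over $\mathbb{F}_q$. So we may replace $L$ by its perfect hull.

Now replace $E$ by the perfect hull of its henselization. Its residue field still embeds into $Lw$. By Lemma \ref{lem:lift}, it lifts to a perfect field $k$ with $k_0\subseteq k\subseteq\cO_v$. By the same lemma, every finitely generated subextension of $k/k_0$ embeds over $k_0$ into $\cO_w$. After passing to an ultrapower of $L$ we therefore have $k\subseteq\cO_w$, and Theorem \ref{thm:embedding} applies.
\end{proof}

\section{Main Theorem}
\label{sec:main}

\noindent
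We can now prove \cite[Theorem 5.1]{AF17}. We keep the labels used there.

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $\cK$ be a class of equicharacteristic henselian nontrivially valued $C$-fields, and let $\cF$ be the elementary class of $C$-fields generated by their residue fields. Assume that $C$ is integral over its prime ring, or that $C$ is a perfect field and all members of $\cF$ are perfect. Let $Q\in\{\exists,\forall\}$.
\begin{enumerate}
\item[(i)] The following are equivalent:
\begin{enumerate}
\item[$(0^Q_e)$] The valuation ring is uniformly $Q$-$C$-definable in $\cK$.
\item[$(1'^Q_e)$] It is uniformly $Q$-$C$-definable in $\cH'_e(\cF)$.
\item[$(1^Q_e)$] It is uniformly $Q$-$C$-definable in $\cH_e(\cF)$.
\item[$(2^Q_e)$] For $Q=\exists$: $\cF$ does not have equicharacteristic embedded residue. For $Q=\forall$: $\cF$ is not equicharacteristic large.
\end{enumerate}
\item[(ii)] The following are equivalent:
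\begin{enumerate}
\item[$(1'^Q)$] The valuation ring is uniformly $Q$-$C$-definable in $\cH'(\cF)$.
\item[$(1^Q)$] It is uniformly $Q$-$C$-definable in $\cH(\cF)$.
\item[$(2^Q)$] For $Q=\exists$: $\cF$ does not have embedded residue. For $Q=\forall$: $\cF$ is not large.
\end{enumerate}
\item[(iii)] If the members of $\cF$ all have characteristic zero, or all have positive characteristic, then the seven conditions are equivalent.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $X$ stand for $\cO$ if $Q=\exists$ and for $\fm$ if $Q=\forall$. Uniform $Q$-$C$-definability of the valuation ring then means uniform $\exists$-$C$-definability of $X$. Proposition \ref{prp:definable} and the inclusions between the classes give
$$
 (2^Q_e)\Rightarrow(1^Q_e)\Rightarrow(1'^Q_e)\Rightarrow(0^Q_e)
 \qquad\text{and}\qquad
 (2^Q)\Rightarrow(1^Q)\Rightarrow(1'^Q).
$$
Under the hypothesis of (iii), any valuation witnessing embedded residue or largeness is equicharacteristic, so $(2^Q)\Leftrightarrow(2^Q_e)$. It remains to prove $(1'^Q)\Rightarrow(2^Q)$ and $(0^Q_e)\Rightarrow(2^Q_e)$. We prove them together, with the changes for the second in brackets.

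Let $\phi$ be an $\exists$-$\Lring(C)$-formula that defines $X$ throughout $\cH'(\cF)$ [throughout $\cK$]. Let $\cD$ be the elementary class of all [equicharacteristic] henselian nontrivially valued $C$-fields in which $\phi$ defines $X$.

{\bf Step 1.} {\em For every $F\in\cF$ there is $(K,v)\in\cD$ with $Kv\equiv F$.}

Take $K=F((t))$. [Instead, note that each sentence true in $F$ holds in the residue field of some member of $\cK\subseteq\cD$, and apply compactness.]

{\bf Step 2.} {\em If $(E,u)$ is an [equicharacteristic] valued $C$-field and $Eu$ embeds into some $F\in\cF$, then $\phi(E)\subseteq X_u$.}

Otherwise $(E,u)$ satisfies the existential sentence $\exists x\,(\phi(x)\wedge x\notin X)$. By Lemma \ref{lem:extend} [by Step 1 and Corollary \ref{cor:transfer}], so does a member of $\cD$. This contradicts the definition of $\cD$.

{\bf Step 3 ($Q=\exists$).} Suppose that $w$ is a nontrivial [equicharacteristic] valuation on $F_1\in\cF$ and that $F_1w$ embeds into $F_2\in\cF$. By Step 1 there is $(K,v)\in\cD$ with $Kv\equiv F_1$. Replacing $(K,v)$, $(F_1,w)$ and $F_2$ by ultrapowers, we may assume that $Kv=F_1$. The composition $u$ of $v$ with $w$ has residue field $F_1w$, so Step 2 gives $\cO_v=\phi(K)\subseteq\cO_u$. But $u$ is a proper refinement of $v$, a contradiction.

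{\bf Step 4 ($Q=\forall$).} Suppose that $w$ is a nontrivial [equicharacteristic] henselian valuation on a $C$-subfield $E$ of $F_2\in\cF$, with $Ew\in\cF$. Step 2, applied to the trivial valuation on $E$, gives $\phi(E)\subseteq\{0\}$. On the other hand, every member of $\cD$ satisfies $\exists x\,(\phi(x)\wedge x\neq0)$. So does $E$, because $(E,w)\in\cH'(\cF)\subseteq\cD$ [by Step 1 and Corollary \ref{cor:transfer}]. This is again a contradiction.
\end{proof}

\subsection{The case of a single field}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $C=\mathbb{Z}$ and let $\cF$ be the class of fields elementarily equivalent to $F$. Take $Q=\exists$ [respectively, $Q=\forall$]. Theorem \ref{thm:main}(iii), with $\cK$ consisting of a single valued field, gives $(1)\Rightarrow(2)\Leftrightarrow(2^Q)$. The field $F((t))$ shows that $(2)\Rightarrow(1)$, and clearly $(2^Q)\Rightarrow(3)$.

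For $(3)\Rightarrow(2^Q)$ we argue as in \cite[Lemma 3.7]{AF17}. Suppose that $\cF$ has embedded residue [respectively, is large], and let $F_1,F_2\equiv F$ be the two members of $\cF$ involved. Applying the Keisler--Shelah theorem twice, we find an ultrafilter for which the ultrapowers of $F_1$ and $F_2$ are both isomorphic to an elementary extension $F^*$ of $F$. The ultrapower of the witnessing valuation then shows that (3) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anscombe}
S.~Anscombe. A note on existentially t-henselian fields. arXiv:2603.27612, 2026.

\bibitem{ADF}
S.~Anscombe, P.~Dittmann and A.~Fehm. Axiomatizing the existential theory of $\mathbb{F}_q((t))$. {\em Algebra Number Theory} 17:2013--2032, 2023.

\bibitem{AF16}
S.~Anscombe and A.~Fehm. The existential theory of equicharacteristic henselian valued fields. {\em Algebra Number Theory} 10:665--683, 2016.

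\bibitem{AF17}
S.~Anscombe and A.~Fehm. Characterizing diophantine henselian valuation rings and valuation ideals. {\em Proc.\ Lond.\ Math.\ Soc.} 115:293--322, 2017. arXiv:1602.01233.

\bibitem{AF26}
S.~Anscombe and A.~Fehm. Interpretations of syntactic fragments of theories of fields. arXiv:2312.17616.

\bibitem{AK}
S.~Anscombe and J.~Koenigsmann. An existential $\emptyset$-definition of $\mathbb{F}_q[[t]]$ in $\mathbb{F}_q((t))$. {\em J.~Symb.\ Log.} 79:1336--1343, 2014.

\bibitem{CK}
C.~C.~Chang and H.~J.~Keisler. {\em Model Theory}. Third edition, North-Holland, 1990.

\bibitem{CDLM}
R.~Cluckers, J.~Derakhshan, E.~Leenknegt and A.~Macintyre. Uniformly defining valuation rings in Henselian valued fields with finite or pseudo-finite residue fields. {\em Ann.\ Pure Appl.\ Logic} 164:1236--1246, 2013.

\bibitem{EP}
A.~J.~Engler and A.~Prestel. {\em Valued Fields}. Springer, 2005.

\bibitem{Epp}
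H.~P.~Epp. Eliminating wild ramification. {\em Invent.\ Math.} 19:235--249, 1973.

\bibitem{Fehm}
A.~Fehm. Existential $\emptyset$-definability of henselian valuation rings. {\em J.~Symb.\ Log.} 80:301--307, 2015.

\bibitem{HT}
K.~H\"ubner and M.~Temkin. Largeness of the wild locus. arXiv:2610.11864, 2026.

\bibitem{Katz}
N.~M.~Katz. Local-to-global extensions of representations of fundamental groups. {\em Ann.\ Inst.\ Fourier} 36(4):69--106, 1986.

\bibitem{Ku04}
F.-V.~Kuhlmann. On places of algebraic function fields in arbitrary characteristic. {\em Adv.\ Math.} 188:399--424, 2004.

\bibitem{Ku10}
F.-V.~Kuhlmann. Elimination of ramification I: The generalized stability theorem. {\em Trans.\ Amer.\ Math.\ Soc.} 362:5697--5727, 2010.

\bibitem{Ku16}
F.-V.~Kuhlmann. The algebra and model theory of tame valued fields. {\em J.~Reine Angew.\ Math.} 719:1--43, 2016.

\bibitem{Ku19}
F.-V.~Kuhlmann. Elimination of ramification II: Henselian rationality. {\em Israel J.\ Math.} 234:927--958, 2019.

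\bibitem{Prestel}
A.~Prestel. Definable henselian valuation rings. {\em J.~Symb.\ Log.} 80:1260--1267, 2015.

\bibitem{Robinson}
J.~Robinson. The decision problem for fields. In {\em The Theory of Models}, 299--311. North-Holland, 1965.

\bibitem{Te10}
M.~Temkin. Stable modification of relative curves. {\em J.~Algebraic Geom.} 19:603--677, 2010.

\bibitem{Te13}
M.~Temkin. Inseparable local uniformization. {\em J.~Algebra} 373:65--119, 2013.

\end{thebibliography}

\end{document}
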